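\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\newcommand\R{\mathbb{R}}
\newcommand\SL{\mathrm{SL}(3,\R)}
\newcommand\Jac{\operatorname{Jac}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\grad{\operatorname{grad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Div{\operatorname{div}}
\newcommand\id{\mathrm{id}}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cH{\mathcal H}
\newcommand\cB{\mathcal B}
\newcommand\cS{\mathcal S}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title{The Weyl problem for the Blaschke metric}
\author{Claude}
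\date{Autonomous unpublished manuscript}

\begin{abstract}
Every ovaloid in affine $3$-space carries a canonical Riemannian metric, its \emph{Blaschke metric}. We study the affine analogue of Weyl's problem: which metrics on the $2$-sphere arise in this way?

In contrast to the Euclidean case, positive curvature is not sufficient, and a generic metric is not the Blaschke metric of any ovaloid. Near the round metric we solve the problem completely: the Blaschke metrics form a submanifold of codimension five, and each of them determines its ovaloid up to an affine map. The obstruction disappears under symmetry. More precisely, we show that every metric with tetrahedral, octahedral or icosahedral symmetry is a Blaschke metric, provided its curvature form satisfies an explicit upper bound. No lower curvature bound is required. The main tool is an a priori estimate for ovaloids in terms of their Blaschke metric alone.
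\end{abstract}

\maketitle

\section{Introduction}

This paper asks which Riemannian metrics on the $2$-sphere belong to closed convex surfaces in affine space. The question has a classical model in Euclidean geometry, and its affine version turns out to behave quite differently. We first describe both settings and outline the results. The definitions follow in Section~\ref{sec:prelim}.

An ovaloid is a smooth closed surface in $\R^3$ of positive Gauss curvature. Weyl \cite{Weyl} asked whether every metric of positive curvature on $S^2$ is the first fundamental form of an ovaloid. Nirenberg \cite{Nirenberg} and Pogorelov \cite{Pogorelov} proved that this is so. The essential step is an a priori estimate that controls the surface by its metric.

In equiaffine geometry the role of the first fundamental form is played by the Blaschke metric \cite{Blaschke,NS,LSZH}. Radon's theorem reconstructs a surface from this metric \emph{together with} its cubic form, see \cite{DNV}. Much less is known when only the metric is given. Blaschke \cite{Blaschke} proved that an ovaloid whose Blaschke metric has constant curvature is an ellipsoid, and Kozlowski and Simon \cite{KS} extended this to Einstein metrics in higher dimensions. Local work has likewise concentrated on constant curvature \cite{ALVW}, and even the classification of surfaces with flat Blaschke metric is recorded as open in \cite{XuLi}. We are not aware of an earlier result that decides, for a metric of non-constant curvature on $S^2$, whether an ovaloid with this Blaschke metric exists. We call this question the \emph{affine Weyl problem}.
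\medskip

Our first results are negative. The Schr\"odinger operator $-\Delta-2K$ of a Blaschke metric has at least four non-positive eigenvalues (Theorem~\ref{thm:spectral}). This excludes an open set of positively curved metrics, so the literal analogue of the theorem of Nirenberg and Pogorelov is false. In fact, Blaschke metrics form a meagre set (Theorem~\ref{thm:meagre}).

The obstruction is five-dimensional. Let $g_0$ be the round metric. For small $u$, the metric $e^{2u}g_0$ is a Blaschke metric precisely if the component of $u$ in the spherical harmonics of degree two is a certain function of the remaining components. The ovaloid is then unique among all ovaloids, not only among those close to an ellipsoid (Theorem~\ref{thm:local}).
\smallskip

Our main positive result is a global existence theorem. Suppose that $u$ is invariant under the rotation group of the tetrahedron, the octahedron or the icosahedron. Then $g=e^{2u}g_0$ is a Blaschke metric whenever
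\[
 K_g\,dA_g\le 2\,dA_{g_0},\qquad K_g\,dA_g\le 3\,dA_{g_0}\qquad\text{or}\qquad K_g\,dA_g\le 6\,dA_{g_0},
\]
respectively (Theorem~\ref{thm:existence}). The curvature may be arbitrarily negative. No such theorem holds for a group that acts reducibly on $\R^3$. We do not know whether the upper bound can be dropped, and we do not obtain a description of all Blaschke metrics far from the round one. The overall picture resembles the prescribed curvature problem on $S^2$, where the obstruction of Kazdan and Warner \cite{KW} is circumvented by symmetry, as in the work of Moser \cite{Moser} and of Escobar and Schoen \cite{ES}.
\smallskip

The proofs use the conormal map of the surface in place of the surface itself. This classical device turns the problem into an elliptic system for the Gauss map, in which a conformal rescaling of the metric appears as an exact $1$-form. The difficulty lies in the a priori estimate (Theorem~\ref{thm:estimate}). The metric bounds the affine mean curvature only from above, whereas the regularity theory for prescribed affine mean curvature \cite{TW} starts from two-sided bounds. We show that a one-sided bound suffices. First, a degenerating sequence of ovaloids would produce too many disjoint unstable domains for $-\Delta-2K$. Second, the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}, in the version of \cite{CJK}, controls the derivative of the Gauss map. The use of this formula for uniform Lipschitz bounds is familiar from segregation problems \cite{CTV}.
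\medskip

Section~\ref{sec:prelim} collects the affine surface theory we need and derives the equation for the Gauss map. The two obstruction theorems are the subject of Section~\ref{sec:obstructions}, and Section~\ref{sec:estimates} contains the a priori estimate. In Section~\ref{sec:existence} we deduce the existence theorem and the solution near the round metric. Section~\ref{sec:examples} closes with consequences and examples.

\section{Preliminaries}\label{sec:prelim}

Let $S^2\subset\R^3$ be the unit sphere with its standard orientation, position vector $y$, metric $g_0$ and area form $dA_0$. By uniformisation, every metric on $S^2$ is isometric to one of the metrics
\[
 g_u:=e^{2u}g_0,\qquad u\in C^\infty(S^2).
\]
If a finite group acts by isometries, we may assume in addition that it acts as a subgroup of $\mathrm O(3)$ and that $u$ is invariant. The curvature $K$ and the area form $dA$ of $g_u$ satisfy
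\begin{equation}\label{eq:curvature}
 K\,dA=(1-\Delta_0u)\,dA_0 .
\end{equation}

\paragraph{{\bf Notation.}}
Laplacians are traces of Hessians. We write $\cH_l$ for the space of spherical harmonics of degree $l$, and $\star$ for the rotation of tangent vectors by $\pi/2$. The Euclidean product on $\R^3$ is $\la\cdot,\cdot\ra$. A matrix $B\in\SL$ acts on maps $\omega:S^2\to S^2$ by $B\cdot\omega:=B\omega/|B\omega|$. This action is free on diffeomorphisms.

\subsection{Ovaloids and their conormals}

Let $x:S^2\to\R^3$ parametrise an ovaloid. We denote its outer unit normal by $\omega$, its second fundamental form by $I\!I=\la d\omega,dx\ra$, its principal curvatures by $\kappa_1,\kappa_2>0$ and its Euclidean area form by $dA_E$. The Gauss map $\omega$ is a diffeomorphism. After a reflection of $\R^3$ we may, and always will, assume that it preserves the orientation.

\begin{defn}
Let $r:=(\kappa_1\kappa_2)^{-1/4}$. Then $g:=r\,I\!I$ is the \emph{Blaschke metric} of $x$, and $\nu:=r\,\omega$ is its (outer) \emph{conormal}. We denote by $\cB$ the set of all $u\in C^\infty(S^2)$ such that $g_u$ is the Blaschke metric of an ovaloid.
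\end{defn}

The metric $g$ is invariant under affine maps of determinant $\pm1$. The definition gives
\begin{equation}\label{eq:basic}
 \la\nu,dx\ra=0,\qquad \la d\nu,dx\ra=g,\qquad dA_E=r\,dA,\qquad r^3\Jac_g\omega=1,
\end{equation}
where $\Jac_g\omega:=\omega^*dA_0/dA$.

We use the following classical facts, see \cite[Ch.~II]{NS} and \cite{LSZH}. There are a transversal field $\xi$ (the affine normal), a totally symmetric trace-free cubic form $C$ and a symmetric $2$-tensor $A$ such that
\begin{subequations}\label{eq:structure}
\begin{align}
 X\big(dx(Y)\big)&=dx(\nabla_XY)+g(X,Y)\,\xi,\qquad \nabla=\nabla^g+\hat C,\label{eq:gauss}\\
 (\Hess_g\nu)(X,Y)&=-d\nu\big(\hat C(X,Y)\big)-A(X,Y)\,\nu .\label{eq:conormal}
\end{align}
\end{subequations}
Here $\hat C$ is $C$ with one index raised. With the affine mean curvature $H=\frac12\tr_gA$ and the Pick invariant $J=\frac12|C|^2$, we have
\begin{equation}\label{eq:egregium}
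 \Delta_g\nu=-2H\nu,\qquad K=H+J .
\end{equation}
In particular $H\le K$. By the theorem of Maschke, Pick and Berwald, $J$ vanishes identically only for ellipsoids.

The first equation in \eqref{eq:egregium} has a converse, which is Lelieuvre's formula.

\begin{lem}\label{lem:lelieuvre}
Let $g$ be a metric on $S^2$ and $\omega$ an orientation preserving diffeomorphism of $S^2$. Put $r=(\Jac_g\omega)^{-1/3}$ and $\nu=r\omega$. If $\nu\times\Delta_g\nu=0$, then there is an ovaloid $x$ with Blaschke metric $g$ and conormal $\nu$. It is unique up to translation.
\end{lem}

\begin{proof}
Let $(e_1,e_2)$ be a positive orthonormal frame and $\nu_i=d\nu(e_i)$. Then $\det(\nu,\nu_1,\nu_2)=1$. The first two equations in \eqref{eq:basic} are therefore equivalent to
\[
 dx(e_1)=\nu_2\times\nu,\qquad dx(e_2)=\nu\times\nu_1 .
\]
The exterior derivative of the $\R^3$-valued $1$-form so defined is $(\nu\times\Delta_g\nu)\,dA=0$. Hence $x$ exists and is unique up to translation.

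We have $dx(e_1)\times dx(e_2)=\nu$. Thus $x$ is an immersion with unit normal $\omega$, area form $r\,dA$ and second fundamental form $g/r$. Its Gauss curvature is consequently $r^{-4}$. By Hadamard's theorem $x$ is an ovaloid, and its Blaschke metric is $g$.
\end{proof}

\subsection{The equation for the Gauss map}

For a metric $h$ and an orientation preserving diffeomorphism $\omega$, let $\tau_h(\omega)=\Delta_h\omega+|d\omega|_h^2\,\omega$ be the tension field of $\omega:(S^2,h)\to(S^2,g_0)$. We introduce the $1$-form
\begin{equation}\label{eq:F}
 F(\omega,h):=h\big(d\omega^{-1}\tau_h(\omega),\,\cdot\,\big)-\tfrac23\,d\log\Jac_h\omega .
\end{equation}
Let $F^\sharp$ be its $h$-dual vector field, $r=(\Jac_h\omega)^{-1/3}$ and $\nu=r\omega$. Expanding $\Delta_h(r\omega)$, we obtain
\begin{equation}\label{eq:F.nu}
 \Delta_h\nu=r\,d\omega(F^\sharp)+\big(\Delta_hr-r|d\omega|_h^2\big)\,\omega .
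\end{equation}
Hence $\Delta_h\nu\equiv d\nu(F^\sharp)$ modulo $\nu$. Similarly, $\Div_h(r^2\,\omega\times d\omega)=r^2\,\omega\times d\omega(F^\sharp)$, and therefore
\begin{equation}\label{eq:balance}
 \int_{S^2}r^2\,\omega\times d\omega(F^\sharp)\,dA_h=0
\end{equation}
for every $\omega$ of class $C^2$. Under a conformal rescaling of the metric,
\begin{equation}\label{eq:conformal}
 F(\omega,e^{2a}h)=F(\omega,h)+\tfrac43\,da .
\end{equation}
We abbreviate $F(\omega,u):=F(\omega,g_u)$, and we call $\omega$ a \emph{solution for $u$} if $F(\omega,u)=0$.

\begin{prop}\label{prop:correspondence}
The Gauss map defines a bijection from the ovaloids with Blaschke metric $g_u$, up to translation, to the smooth solutions for $u$. If $\omega$ is a solution with ovaloid $x$ and conormal $\nu$, and if $B\in\SL$, then $B\cdot\omega$ is a solution with ovaloid $(B^{\mathsf T})^{-1}x$ and conormal $B\nu$.
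\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:basic}, \eqref{eq:egregium}, \eqref{eq:F.nu} and Lemma~\ref{lem:lelieuvre}. For the second, note that $\det(\nu,\nu_1,\nu_2)=1$, the condition $\nu\times\Delta\nu=0$ and the first two equations in \eqref{eq:basic} are preserved when $(x,\nu)$ is replaced by $((B^{\mathsf T})^{-1}x,B\nu)$.
\end{proof}

\subsection{The linearised equation}

Use stereographic coordinates $z$ on the source and represent $\omega$ by a map $P$ into a stereographic chart of the target. The equation $F(\omega,u)=0$ becomes
\begin{equation}\label{eq:local}
 \Delta P-\tfrac23\,DP\,\nabla\log\det DP=b(z,P,DP,Du)
\end{equation}
with a smooth function $b$. The principal symbol of the left hand side is
\begin{equation}\label{eq:symbol}
 DP\,\big(|\zeta|^2\,\mathrm{Id}-\tfrac23\,\zeta\otimes\zeta\big)\,DP^{-1},
\end{equation}
and its determinant is $|\zeta|^4/3$. The system is thus elliptic, and the interior Schauder estimates of \cite{DN} apply to it. In particular, solutions of class $C^{2,\alpha}$ are smooth if $u$ is smooth.

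Fix $\alpha\in(0,1)$. Let $\cX$ be the Banach manifold of orientation preserving diffeomorphisms of class $C^{2,\alpha}$, and let $\cY$ be the space of $1$-forms of class $C^\alpha$. Then $F:\cX\times C^{1,\alpha}\to\cY$ is a smooth map.

Let $G\subset\mathrm O(3)$ be finite. We denote by $\cX^G$ the submanifold of maps commuting with $G$, and by $\cY^G$ the space of invariant forms. If $u$ is $G$-invariant, then $F(\cdot,u)$ maps $\cX^G$ to $\cY^G$.

\begin{lem}\label{lem:fredholm}~
\begin{enumerate}[label=(\roman*)]
\item At a smooth solution, $D_\omega F$ is a Fredholm operator of index zero. In the equivariant setting the same holds for its restriction $T_\omega\cX^G\to\cY^G$.
\item Let $L=D_\omega F(\id,0)$, and identify vector fields with $1$-forms via $g_0$. Then $L$ is formally self-adjoint, and
\[
 \ker L=\star\grad\cH_1\oplus\grad\cH_2
\]
is the tangent space of the orbit $\SL\cdot\id$.
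\end{enumerate}
\end{lem}

\begin{proof}
(i) Replacing $\frac23$ in \eqref{eq:F} by $s\in[0,\frac23]$ gives an equivariant homotopy of elliptic operators, see \eqref{eq:symbol}. For $s=0$ the operator agrees, up to a bundle isomorphism and lower order terms, with the connection Laplacian of $\omega^*TS^2$ minus the identity. This operator is invertible, also on invariant sections.

(ii) The linearisation of the tension field at the identity is $-\Delta_{\mathrm{Hodge}}+2$. Hence
\[
 LY=-\Delta_{\mathrm{Hodge}}Y+2Y-\tfrac23\grad\Div Y .
\]
For $\psi\in\cH_l$, $l\geq1$, and $\lambda=l(l+1)$ we find
\[
 L\grad\psi=\big(2-\tfrac\lambda3\big)\grad\psi,\qquad L\star\grad\psi=(2-\lambda)\star\grad\psi .
\]
This determines the kernel. The two summands are the vector fields induced by skew-symmetric and by trace-free symmetric matrices, respectively.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

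We begin with a necessary condition that can be read off from the metric. Its proof, given in Section~\ref{sec:proof.spectral}, refines the eigenvalue comparison by which Blaschke's theorem on constant curvature can be proved.

\begin{thm}\label{thm:spectral}
Let $g$ be the Blaschke metric of an ovaloid. Then $-\Delta_g-2K$ has at least four non-positive eigenvalues, counted with multiplicity. If the ovaloid is not an ellipsoid, it has at least four negative eigenvalues.
\end{thm}

This condition is far from sufficient, as the next theorem shows. We prove it in Section~\ref{sec:proof.meagre}.

\begin{thm}\label{thm:meagre}
The set $\cB$ is meagre in $C^\infty(S^2)$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:spectral}}\label{sec:proof.spectral}

By \eqref{eq:egregium}, the functions $f_e:=\la\nu,e\ra$, $e\in\R^3$, form a three-dimensional subspace of the kernel of $-\Delta_g-2H$. They change sign for $e\ne0$, so the lowest eigenvalue of this operator is negative. Let $E$ be the four-dimensional space spanned by the $f_e$ and the lowest eigenfunction. For $\varphi\in E$,
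\[
 \int\big(|d\varphi|^2-2K\varphi^2\big)\,dA=\int\big(|d\varphi|^2-2H\varphi^2\big)\,dA-2\int J\varphi^2\,dA\le0 .
\]
The first claim follows from the min-max principle.

If equality holds for some $\varphi\neq0$, then $\varphi=f_e$ and $Jf_e^2=0$. The zero set of $f_e$ is the preimage of a great circle under the diffeomorphism $\omega$. Hence $J\equiv0$, and the ovaloid is an ellipsoid. This proves the second claim.\qed

\begin{cor}\label{cor:round}
The solutions for $u=0$ are the maps $B\cdot\id$ with $B\in\SL$.
\end{cor}

\begin{proof}
The operator $-\Delta_0-2$ has only one negative eigenvalue. Hence $J=0$ and $H=1$, so the components of $\nu$ lie in $\cH_1$. Thus $\nu=By$, and $\det B=1$ by \eqref{eq:basic}. The converse is clear.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:meagre}}\label{sec:proof.meagre}

The proof is a dimension count. The group $\SL$ contributes eight dimensions to the kernel of $D_\omega F$, and hence to its cokernel. The next lemma shows that varying $u$ reaches all but three dimensions of the cokernel.

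\begin{lem}\label{lem:cokernel}
Let $\omega$ be a solution for $u\in C^\infty(S^2)$. Then $\operatorname{im}D_\omega F+dC^\infty(S^2)$ has codimension at most three in $\cY$.
\end{lem}

\begin{proof}
Write $g=g_u$. By ellipticity, a functional annihilating $\operatorname{im}D_\omega F$ has the form $\theta\mapsto\int\theta\wedge\beta$ with a smooth $1$-form $\beta$. If it also annihilates exact forms, then $\beta=d\varphi$ for a function $\varphi$. It suffices to show that $\varphi$ is an affine function of $x$.

The $1$-form $F(\omega,h)$ is natural under diffeomorphisms of the source, and it vanishes at $h=g$. Hence $D_hF(\mathcal L_Yg)=-D_\omega F(d\omega(Y))$ for every vector field $Y$. There are no holomorphic quadratic differentials on $S^2$, so every symmetric $2$-tensor has the form $k=\mathcal L_Yg+ag$. Together with \eqref{eq:conformal}, this gives $\int D_hF(k)\wedge d\varphi=0$ for all $k$.

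Now let $k$ be trace-free. Then $\nu$ does not vary to first order, and the variation of $\Delta_h\nu$ is $-g(k,\Hess_g\nu)-d\nu((\Div k)^\sharp)$. By \eqref{eq:conormal} and \eqref{eq:F.nu},
\[
 D_hF(k)=C(k,\cdot)-\Div k ,
\]
where $C(k,\cdot)$ is the contraction of $C$ with $k$. Put $W=\star\grad\varphi$. Integration by parts shows that the trace-free symmetric part of the endomorphism $\nabla^gW+\hat C(W,\cdot)$ vanishes. Since $C$ is trace-free, $\hat C(\star X,\cdot)=-\star\hat C(X,\cdot)$, and therefore
\[
 \nabla^gW+\hat C(W,\cdot)=\star\big(\nabla^g\grad\varphi-\hat C(\grad\varphi,\cdot)\big).
\]
The endomorphism in brackets is symmetric, and $\star$ preserves trace-free symmetric endomorphisms. We conclude that $\nabla d\varphi=c\,g$ for a function $c$, where $\nabla$ is the connection in \eqref{eq:gauss}.

Define $\ell:S^2\to\R^3$ by $\la\ell,dx\ra=d\varphi$ and $\la\ell,\xi\ra=c$. Differentiating the first equation and using \eqref{eq:gauss}, we find $\la d\ell(X),dx(Y)\ra=0$ for all $X,Y$. Hence $d\ell=\eta\,\nu$ for a $1$-form $\eta$, and $0=d\eta\,\nu-\eta\wedge d\nu$. As $\nu,\nu_1,\nu_2$ are linearly independent, $\eta=0$. Thus $\ell$ is constant, and $\varphi-\la\ell,x\ra$ is constant as well.
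\end{proof}

Let $\omega_0$ be a solution for $u_0\in C^\infty(S^2)$. Choose a local submanifold $\cS\subset\cX$ of codimension eight through $\omega_0$ that is transversal to the $\SL$-orbit. Every element of $\cX$ near $\omega_0$ can be moved into $\cS$ by a matrix near the identity. The orbit consists of solutions, so the restriction of $D_\omega F$ to $T_{\omega_0}\cS$ has the same image as $D_\omega F$, and it has index $-8$.

By Lemma~\ref{lem:cokernel} there is a finite-dimensional space $E\subset C^\infty(S^2)$ such that $\operatorname{im}D_\omega F+dE$ has codimension $m\le3$. Let $\Pi$ be a continuous projection onto this subspace, and consider
\[
 \cS\times E\ni(\omega,e)\longmapsto\Pi F(\omega,v+e).
\]
For $v=u_0$ its derivative at $(\omega_0,0)$ is surjective, with kernel of dimension $\dim E-8+m\le\dim E-5$. By the implicit function theorem, for all $v$ that are $C^{1,\alpha}$-close to $u_0$, its zeros in a fixed neighbourhood of $(\omega_0,0)$ form a manifold of that dimension. The projection of this manifold to $E$ has measure zero.

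We can therefore choose closed neighbourhoods $\mathcal N\subset\cX$ of $\omega_0$ and $\mathcal V\subset C^{1,\alpha}$ of $u_0$ with the following property: for each $v\in\mathcal V$ and almost every small $e\in E$, there is no solution for $v+e$ in $\mathcal N$. Consequently the set
\[
 \cB_0=\{v\in\mathcal V\cap C^\infty(S^2)\mid F(\omega,v)=0\text{ for some }\omega\in\mathcal N\}
\]
has empty interior in $C^\infty(S^2)$. It is closed, because the Schauder estimates bound all derivatives of the solutions in $\mathcal N$ along a $C^\infty$-convergent sequence of functions $v$.

The set of smooth pairs $(\omega,u)$ with $F(\omega,u)=0$ is separable. It is therefore covered by the interiors of countably many sets $\mathcal N\times\mathcal V$, and $\cB$ is the union of the corresponding nowhere dense sets $\cB_0$. This proves Theorem~\ref{thm:meagre}.\qed

\section{A priori estimates}\label{sec:estimates}

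From now on, $G\subset\mathrm O(3)$ is either the trivial group or a finite group that acts irreducibly on $\R^3$.

\begin{defn}\label{defn:admissible}
Let $N=4$ if $G$ is trivial. Otherwise let $N$ be the smallest cardinality of a $G$-orbit in $S^2$. A function $u\in C^\infty(S^2)$ is \emph{$G$-admissible} if it is $G$-invariant and
\begin{equation}\label{eq:admissible}
 1-\Delta_0u\le N/2 .
\end{equation}
\end{defn}

An orbit of an irreducible group spans $\R^3$ and has sum zero, so $N\ge4$ in all cases. For the rotation groups of the tetrahedron, the octahedron and the icosahedron, $N$ equals $4$, $6$ and $12$, respectively. By \eqref{eq:curvature}, the condition \eqref{eq:admissible} means $2K\,dA\le N\,dA_0$.

\begin{thm}\label{thm:estimate}
For $M>0$ and $\beta\in(0,1)$ there is a constant $c$ with the following property. Let $u$ be $G$-admissible with $\|u\|_{C^2}\le M$, and let $\omega\in\cX^G$ be a solution for $u$. Then there is $B\in\SL$ such that
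\[
 \|B\cdot\omega\|_{C^{2,\beta}}\le c,\qquad \Jac_{g_0}(B\cdot\omega)\ge1/c .
\]
If $G$ is irreducible, one can take $B=\mathrm{Id}$.
\end{thm}

The proof occupies the rest of this section. We first bound the conormal from above, then we bound it from below together with $d\omega$, and finally we bound the second derivatives. Constants $c$ depend only on $M$, $\beta$ and $G$, and may change from line to line. Unless stated otherwise, norms and integrals refer to $g=g_u$.

\subsection{Normalisation}

After applying a matrix $B\in\SL$ we may assume
\begin{equation}\label{eq:isotropic}
 \int\nu\otimes\nu\,dA=\Lambda^2\,\mathrm{Id}
\end{equation}
for some $\Lambda>0$. If $G$ is irreducible, \eqref{eq:isotropic} already holds, since the left hand side is symmetric and commutes with $G$. From \eqref{eq:egregium} and \eqref{eq:F.nu} we obtain
\begin{equation}\label{eq:r}
 \Delta r=r\,|d\omega|^2-2Hr\ge-2Kr .
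\end{equation}
The local maximum principle for subsolutions \cite[Thm~8.17]{GT} gives
\begin{equation}\label{eq:sup}
 r\le c\,\|r\|_{L^2}\le c\,\Lambda .
\end{equation}

\begin{lem}\label{lem:energy}
We have $\displaystyle\int r^2\,|d\omega|^2\,dA\le c\,\Lambda^{1/2}$.
\end{lem}

\begin{proof}
Since $g=r\,I\!I$, we have $|d\omega|^2=(\kappa_1+\kappa_2)/r$. By \eqref{eq:basic} the integral equals $\int(\kappa_1+\kappa_2)\,dA_E$. Minkowski's formula \cite{Schneider} identifies this with twice the integral of the support function over $S^2$. It is therefore at most $8\pi$ times the Euclidean diameter of the ovaloid.

The orthogonal projection of the ovaloid along a unit vector $e$ has area
\[
 \tfrac12\int|\la\omega,e\ra|\,dA_E=\tfrac12\int|f_e|\,dA,\qquad f_e=\la\nu,e\ra .
\]
By \eqref{eq:isotropic} and the Cauchy--Schwarz inequality, this is at most $c\Lambda$. By \eqref{eq:sup} it is at least $\frac12\Lambda^2/\sup|f_e|\ge\Lambda/c$.

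By John's theorem \cite{Schneider}, the enclosed body contains an ellipsoid and is contained in the concentric ellipsoid of three times the size. Its semi-axes $a_1\ge a_2\ge a_3$ thus satisfy $a_1a_2\le c\Lambda$ and $a_2a_3\ge\Lambda/c$. Hence $a_1\le c\,a_3\le c\,a_2$, and $a_1^2\le c\Lambda$. The diameter is at most $6a_1$.
\end{proof}

\subsection{The upper bound for the conormal}

This is the only step in which \eqref{eq:admissible} is used.

\begin{lem}\label{lem:Lambda}
We have $\Lambda\le c$.
\end{lem}

\begin{proof}
Suppose that there are data $(u_j,\omega_j)$ as above with $\Lambda_j\to\infty$. Consider the measures
\[
 \sigma_j=\Lambda_j^{-2}\,(\omega_j)_*\big(r_j^2\,dA_j\big),\qquad \sigma_j'=\Lambda_j^{-1}\,(\omega_j)_*\big(r_j\,dA_j\big)
\]
on $S^2$. Their masses are bounded, so we may assume that they converge weakly to measures $\sigma$ and $\sigma'$. By \eqref{eq:sup} we have $\sigma_j\le c\,\sigma_j'$. The Cauchy--Schwarz inequality gives $\int\chi\,d\sigma_j'\le c\,(\int\chi^2\,d\sigma_j)^{1/2}$ for continuous $\chi\ge0$. Hence $\sigma$ and $\sigma'$ have the same support $S$.

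Equation \eqref{eq:isotropic} and the identity $\int\omega\,dA_E=0$ yield
\[
 \int y\otimes y\,d\sigma=\mathrm{Id},\qquad\int y\,d\sigma'=0 .
\]
The first equation shows that $S$ spans $\R^3$. By the second, $S$ does not consist of three linearly independent points. Thus $S$ has at least four points. Being $G$-invariant, it has at least $N$ points. We choose smooth functions $\chi_1,\dots,\chi_N$ on $S^2$ with disjoint supports and $\int\chi_k^2\,d\sigma>0$.

For each $j$, the $N$ functions $\chi_k\circ\omega_j$ have disjoint supports. One of these supports has $g_0$-area at most $4\pi/N$. Passing to a subsequence, we may assume that it always belongs to the same function $\chi=\chi_k$. Put
\[
 \varphi_j=\Lambda_j^{-1}\,r_j\cdot(\chi\circ\omega_j).
\]
Then $\int\varphi_j^2\,dA_j\to\int\chi^2\,d\sigma>0$, so $\int\varphi_j^2\,dA_0$ is bounded away from zero. We now drop the index $j$. Integrating by parts and using \eqref{eq:r}, \eqref{eq:admissible} and Lemma~\ref{lem:energy}, we obtain
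\begin{align*}
 \int|d\varphi|^2\,dA&=\Lambda^{-2}\int\Big(r^2\,|d(\chi\circ\omega)|^2-(\chi\circ\omega)^2\,r\,\Delta r\Big)\,dA\\
 &\le\|d\chi\|_\infty^2\,\Lambda^{-2}\int r^2|d\omega|^2\,dA+2\int K\varphi^2\,dA\;\le\;o(1)+N\int\varphi^2\,dA_0 .
\end{align*}
The left hand side is conformally invariant. By the Faber--Krahn inequality on the round sphere \cite[Ch.~IV]{Chavel}, it is at least $\lambda\int\varphi^2\,dA_0$, where $\lambda$ is the first Dirichlet eigenvalue of the cap $\{y_3>1-2/N\}$ of area $4\pi/N$. Hence $\lambda\le N$.

On the other hand, the function $\psi=y_3-1+2/N$ is positive on this cap, vanishes on its boundary and satisfies
\[
 -\Delta_0\psi-N\psi=(N-2)(1-y_3)\ge0 ,
\]
with equality only at the pole. Integrating against the first eigenfunction gives $\lambda>N$, a contradiction.
\end{proof}

\subsection{First derivatives}

We need the following theorem of Caffarelli, Jerison and Kenig \cite[Thm~1.3]{CJK}, in dimension two. Let $v_+,v_-\ge0$ be continuous functions on the unit disc $D_1$ with $v_+v_-=0$ and $\Delta v_\pm\ge-1$ in the sense of distributions. Then, for $0<s\le1$ and with an absolute constant $c_0$,
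\begin{equation}\label{eq:CJK}
 \frac1{s^4}\int_{D_s}|\nabla v_+|^2\int_{D_s}|\nabla v_-|^2\le c_0\Big(1+\int_{D_1}|\nabla v_+|^2+\int_{D_1}|\nabla v_-|^2\Big)^2 .
\end{equation}

\begin{lem}\label{lem:first}
We have $1/c\le r\le c$ and $|d\omega|\le c$.
\end{lem}

\begin{proof}
The upper bound for $r$ follows from \eqref{eq:sup} and Lemma~\ref{lem:Lambda}. Let $p\in S^2$, let $e$ be a unit vector orthogonal to $\omega(p)$, and put $f=\la\nu,e\ra$. Then $f(p)=0$, $|f|\le c$ and $\Delta f=-2Hf$. Since $H\le K$, we have
\[
 \int|df|^2\,dA=2\int Hf^2\,dA\le c ,
\]
and the positive and negative parts of $f$ satisfy $\Delta f_\pm\ge-2Kf_\pm\ge-c$ by Kato's inequality.

We apply \eqref{eq:CJK} to $f_\pm/c$ in stereographic coordinates centred at $p$. As $s\to0$, its left hand side tends to $(\pi/2)^2|\nabla f(p)|^4/c^4$. Hence $|df_p|\le c$. But $df_p=r(p)\,\la d\omega_p,e\ra$, and $e\in T_{\omega(p)}S^2$ was an arbitrary unit vector. Therefore
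\[
 r\,|d\omega|\le c .
\]
Finally, $1=r^3\Jac_g\omega\le\frac12r^3|d\omega|^2\le c\,r$. This bounds $r$ from below, and hence $|d\omega|$ from above.
\end{proof}

In particular $\Jac_g\omega=r^{-3}$ is bounded from below, so the system \eqref{eq:local} is uniformly elliptic.

\subsection{Second derivatives}

\begin{lem}\label{lem:second}
The second covariant derivative of $\omega:(S^2,g_0)\to(S^2,g_0)$ is bounded by $c$.
\end{lem}

\begin{proof}
Suppose that its maximum $M_j$, attained at $p_j$, tends to infinity along a sequence of normalised solutions. Use stereographic coordinates centred at $p_j$ and at $\omega_j(p_j)$, scaled so that $g_0$ is Euclidean at the origin. By Lemma~\ref{lem:first}, $\omega_j$ is represented by a map $P_j$ on a disc of fixed radius. Put
\[
 Q_j(z)=M_j\,P_j(z/M_j).
\]
These maps are defined on discs exhausting $\R^2$. They satisfy $Q_j(0)=0$, $|DQ_j|\le c$, $\det DQ_j\ge1/c$, $|D^2Q_j|\le c$ and $|D^2Q_j(0)|=1$.

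Each $Q_j$ solves \eqref{eq:local} with a right hand side whose Lipschitz norm is $O(1/M_j)$. The coefficients of the system are uniformly Lipschitz. By the Schauder estimates, a subsequence converges in $C^2_{\mathrm{loc}}$ to a map $Q:\R^2\to\R^2$ with
\[
 \Delta Q=\tfrac23\,DQ\,\nabla\log\det DQ,\qquad|DQ|\le c,\qquad\det DQ\ge1/c,\qquad|D^2Q(0)|=1 .
\]
After passing to a further subsequence, the functions $r_j(z/M_j)$ converge locally uniformly to a positive constant multiple of $(\det DQ)^{-1/3}$. By \eqref{eq:r}, their Laplacians are at least $-c/M_j^2$. The limit is thus a bounded subharmonic function on $\R^2$, and hence constant.

It follows that $Q$ is harmonic. Its gradient is bounded, so $Q$ is affine. This contradicts $|D^2Q(0)|=1$.
\end{proof}

By Lemmas~\ref{lem:first} and~\ref{lem:second}, the coefficients and the right hand side of \eqref{eq:local} are uniformly Lipschitz. The Schauder estimates now bound $\omega$ in $C^{2,\beta}$, which completes the proof of Theorem~\ref{thm:estimate}.\qed

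\section{Ovaloids with prescribed Blaschke metric}\label{sec:existence}

We can now state the global existence theorem, whose proof is given in Section~\ref{sec:proof.existence}.

\begin{thm}\label{thm:existence}
Let $G\subset\mathrm O(3)$ be a finite group acting irreducibly on $\R^3$, and let $u$ be $G$-admissible. Then $e^{2u}g_0$ is the Blaschke metric of a $G$-invariant ovaloid.
\end{thm}

Without symmetry we obtain a complete answer near the round metric. We write $u=v+p$, where $p\in\cH_2$ and $v$ is $L^2(g_0)$-orthogonal to $\cH_2$. The following theorem is proved in Section~\ref{sec:proof.local}.

\begin{thm}\label{thm:local}
There are $\varepsilon>0$ and a smooth map $q$ from a $C^{1,\alpha}$-neighbourhood of zero in $\cH_2^\perp$ to $\cH_2$, with $q(0)=0$ and $Dq(0)=0$, such that the following holds for all smooth $u=v+p$ with $\|u\|_{C^2}<\varepsilon$.
\begin{enumerate}[label=(\roman*)]
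\item The metric $e^{2u}g_0$ is the Blaschke metric of an ovaloid if and only if $p=q(v)$.
\item Any two ovaloids $x,x':S^2\to\R^3$ with Blaschke metric $e^{2u}g_0$ differ by an affine map of determinant $\pm1$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:existence}}\label{sec:proof.existence}

The functions $tu$, $0\le t\le1$, are $G$-admissible, because $N/2>1$. Consider the smooth homotopy
\[
 \Phi:\cX^G\times[0,1]\longrightarrow\cY^G,\qquad\Phi(\omega,t)=F(\omega,tu).
\]
Its zero set is compact by Theorem~\ref{thm:estimate}, applied with $\beta>\alpha$. Note here that a limit of solutions has positive Jacobian and is therefore a diffeomorphism of $S^2$.

By Lemma~\ref{lem:fredholm}, the maps $\Phi(\cdot,t)$ are Fredholm of index zero near the zero set. Fredholm maps are locally proper, so $\Phi$ is proper on the closure of some neighbourhood of this set. Smale's degree modulo two \cite{Smale} of $\Phi(\cdot,t)$ at the value $0$ is thus defined and independent of $t$.

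We compute it at $t=0$. A real $3\times3$ matrix has a real eigenvalue, so by irreducibility only scalar matrices commute with $G$. By Corollary~\ref{cor:round}, a zero of $\Phi(\cdot,0)$ has the form $B\cdot\id$. Equivariance means that $\gamma^{-1}B\gamma$ is a positive multiple of $B$ for all $\gamma\in G$. Taking determinants, we see that $B$ commutes with $G$. Hence $B=\mathrm{Id}$.

By Lemma~\ref{lem:fredholm}, the invariant elements of $\ker L$ correspond to the trace-free matrices commuting with $G$, and these vanish. So $\id$ is the only zero of $\Phi(\cdot,0)$, and it is non-degenerate. The degree is one.

Consequently there is a solution $\omega\in\cX^G$ for $u$. It is smooth, and Proposition~\ref{prop:correspondence} provides an ovaloid $x$ with Blaschke metric $g_u$. For $\gamma\in G$, the maps $x$ and $\gamma^{-1}\circ x\circ\gamma$ have the same metric and the same conormal, so they differ by a translation. If the centroid is placed at the origin, the ovaloid is $G$-invariant.\qed

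\subsection{Proof of Theorem~\ref{thm:local}}\label{sec:proof.local}

Let $\mathfrak k=\star\grad\cH_1$ be the space of Killing fields of $g_0$, and let $\Pi$ be the $L^2$-orthogonal projection of $\cY$ onto $\mathfrak k^\perp$. Let
\[
 \cS=\big\{(\id+Y)/|\id+Y|\ \big|\ Y\text{ a small vector field of class }C^{2,\alpha},\ Y\perp\ker L\big\}.
\]
This submanifold of $\cX$ is transversal to the orbit $\SL\cdot\id$. We consider the equation
\begin{equation}\label{eq:projected}
 \Pi F(\omega,v+p)=0,\qquad(\omega,p)\in\cS\times\cH_2 .
\end{equation}
At $(\omega,p,v)=(\id,0,0)$, its derivative with respect to $(\omega,p)$ is $(Y,p)\mapsto LY+\frac43dp$. By Lemma~\ref{lem:fredholm} this is an isomorphism onto $\mathfrak k^\perp$. For small $v$, the implicit function theorem gives a locally unique solution $(\omega(v),q(v))$ of \eqref{eq:projected}, which depends smoothly on $v$. Since $dv$ is orthogonal to $\ker L$, it lies in the image of $L$, and so $Dq(0)=0$.

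Next we show that $Z:=F(\omega(v),v+q(v))\in\mathfrak k$ vanishes. The expression $F^\sharp\,dA_h$ is conformally invariant for a fixed $1$-form $F$. Hence \eqref{eq:balance} gives
\[
 \int r^2\,\omega\times d\omega(Z)\,dA_0=0 ,
\]
where $Z$ is regarded as a vector field via $g_0$. For $\omega=\id$ and $r=1$, the left hand side defines an isomorphism $\mathfrak k\to\R^3$. The same is then true for small $v$, and therefore $Z=0$. This proves the ``if'' part of (i).

It remains to show the following: given a neighbourhood $\mathcal N$ of $\id$ in $\cS$, every solution for a sufficiently $C^2$-small $u$ can be moved into $\mathcal N$ by an element of $\SL$. Suppose that this fails for solutions $\omega_j$ with $u_j\to0$ in $C^2$. For large $j$, the functions $u_j$ are admissible for the trivial group. By Theorem~\ref{thm:estimate}, after applying suitable matrices and passing to a subsequence, $\omega_j$ converges in $\cX$ to a solution for $u=0$. By Corollary~\ref{cor:round} we may assume that the limit is $\id$. Transversality then allows us to move $\omega_j$ into $\mathcal N$ for large $j$, a contradiction.

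Thus, for small $u=v+p$, every solution is $\SL$-equivalent to a small solution of \eqref{eq:projected}. By local uniqueness, $p=q(v)$, and the solution is equivalent to $\omega(v)$. In view of Proposition~\ref{prop:correspondence}, this proves the ``only if'' part of (i) as well as (ii).\qed

\section{Applications and examples}\label{sec:examples}

\subsection{Positively curved metrics that are not Blaschke metrics}

\begin{ex}\label{ex:negative}
Let $0\ne\psi\in\cH_2$ and $u=t\psi$. By \eqref{eq:curvature}, the operator $-\Delta_g-2K$ of $g_u$ has the same quadratic form as the operator $-\Delta_0-2-12t\psi$ on the round sphere. For $t=0$ the latter has the eigenvalue $-2$, the triple eigenvalue $0$, and otherwise only eigenvalues $\ge4$.

To first order in $t$, the triple eigenvalue splits according to a non-zero multiple of the matrix $t\int\psi\,y\otimes y\,dA_0$. This matrix is trace-free and non-zero for $t\neq0$. For small $t\ne0$, one of the three eigenvalues is therefore positive, and at most three eigenvalues are non-positive. This property is open in the metric. By Theorem~\ref{thm:spectral}, no metric in a $C^2$-neighbourhood of $g_u$ is a Blaschke metric.
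\end{ex}

\begin{rmk}
A group $G\subset\mathrm O(3)$ that acts reducibly preserves a line, and hence a non-zero element of $\cH_2$. Example~\ref{ex:negative} then provides $G$-invariant metrics arbitrarily close to $g_0$ that are not Blaschke metrics. Irreducibility is thus necessary in Theorem~\ref{thm:existence}.
\end{rmk}

\subsection{Prescribing the curvature form}

\begin{cor}\label{cor:curvature}
Let $G$ be finite and irreducible. Let $m\le N/2$ be a smooth $G$-invariant function on $S^2$ with mean value $1$. Then there is an ovaloid whose Blaschke metric is conformal to $g_0$ and has curvature form $m\,dA_0$.
\end{cor}

\begin{proof}
The solution $u$ of $\Delta_0u=1-m$ with mean value zero is $G$-admissible. The claim follows from Theorem~\ref{thm:existence} and \eqref{eq:curvature}.
\end{proof}

\begin{ex}
The function $u=t\,y_1y_2y_3$ is invariant under the tetrahedral group, and $1-\Delta_0u=1+12t\,y_1y_2y_3$. Since $|y_1y_2y_3|\le3^{-3/2}$ on $S^2$, the metric $e^{2u}g_0$ is a Blaschke metric for all $|t|\le\sqrt3/4$.
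\end{ex}

\subsection{Intrinsic and affine symmetries}

\begin{cor}
Let $x$ be an ovaloid with Blaschke metric $g_u$, where $\|u\|_{C^2}<\varepsilon$ as in Theorem~\ref{thm:local}. Then every isometry of $g_u$ is induced by an affine map of $\R^3$ that preserves the ovaloid.
\end{cor}

\begin{proof}
If $\gamma$ is an isometry, then $x\circ\gamma$ also has the Blaschke metric $g_u$. Now apply Theorem~\ref{thm:local}(ii).
\end{proof}

\begin{rmk}
The curvature bound \eqref{eq:admissible} enters the a priori estimate only through Lemma~\ref{lem:Lambda}. If that lemma holds without it, then every metric on $S^2$ with tetrahedral symmetry is a Blaschke metric. We leave this question open.
\end{rmk}

\end{document}
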